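\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf The $C^*$-algebra of a polynomial ideal in $H^2(\D^d)$ is type I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curto, Muhly and Yan showed that the restricted shifts on the closure of a homogeneous ideal in $H^2(\D^2)$ generate a type I $C^*$-algebra. We prove this for every polynomial ideal in any number of variables, and for the associated quotient module. More generally, the projections onto the closures of finitely many ideals generate a type I algebra together with Toeplitz operators whose symbols are bounded rational functions or jump along algebraic hypersurfaces. As an application, we obtain a Fredholm criterion and an essential norm formula for all these operators.
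\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 47A13, 47B35, 46L05, 46H25

\medskip
\noindent{\bf Key Words}. Hardy module over the polydisc, algebraic submodule, type I $C^*$-algebra, Hilbert scheme, limit operator

\section{Introduction}

This paper concerns the $C^*$-algebras attached to polynomial ideals in the Hardy module $H^2(\D^d)$. For $\phi\in L^\infty(\mathbb T^d)$, let $T_\phi$ be the Toeplitz operator with symbol $\phi$. For an ideal $I\subset\mathbb C[z_1,\dots,z_d]$, let $[I]$ be its closure in $H^2(\D^d)$ and $P_I$ the orthogonal projection onto $[I]$. The coordinates act on the submodule $[I]$ and the quotient module $[I]^\perp$ by
$$R_j=T_{z_j}|_{[I]},\qquad S_j=(1-P_I)T_{z_j}|_{[I]^\perp}.$$
We write $C^*([I])$ and $C^*([I]^\perp)$ for the unital $C^*$-algebras generated by these two tuples. A $C^*$-algebra is \emph{type I} if the image of each irreducible representation contains the compact operators. This property passes to subalgebras and quotients.

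The study of $C^*$-algebras generated by commuting isometries goes back to Berger, Coburn and Lebow \cite{BCL}. For polynomial ideals the known result is the following.

\begin{thm}[\cite{CMY,Ya}]
If $I$ is an ideal of $\mathbb C[z_1,z_2]$, then $[R_1^*,R_2]$ is compact and $C^*([I])$ is type I.
\end{thm}

Curto, Muhly and Yan \cite{CMY} treated homogeneous ideals. Yang \cite{Ya} proved that $[R_1^*,R_2]$ is Hilbert--Schmidt for every ideal. The type I property follows, because modulo the compact operators $C^*([I])$ is then generated by two doubly commuting isometries. See Luo, Yang and Zu \cite{LYZ} for the present state of the two-variable theory.

For $d\ge3$ this argument is unavailable. Already on $[z_1-z_2]\subset H^2(\D^3)$, the commutator $[R_1^*,R_2]$ is a nonzero operator tensored with the identity of $H^2(\D)$. Whether the theorem of \cite{CMY} survives in more variables has, as far as we know, remained open even for homogeneous or principal ideals. Our main result settles the question.

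\begin{thm}\label{main}
For every $d\ge1$ and every ideal $I\subset\mathbb C[z_1,\dots,z_d]$, the algebras $C^*([I])$ and $C^*([I]^\perp)$ are type I.
\end{thm}

We prove this for a larger algebra. Fix finitely many nonzero maps $p^1,\dots,p^s$ from $\mathbb T^d$ to Euclidean spaces, whose components are real trigonometric polynomials. Let $\mathcal S$ be the set of symbols
\begin{equation}\label{symbol}
\phi=F\big(z,\,p^1/|p^1|,\dots,p^s/|p^s|\big),\qquad F\text{ continuous}.
\end{equation}
Scalar $p^l$ give piecewise continuous symbols with jumps along $\{p^l=0\}$. A bounded quotient $q/p$ of trigonometric polynomials is obtained from the map $(|p|^2,\operatorname{Re}q\bar p,\operatorname{Im}q\bar p)$. In particular, any finite set of rational inner functions lies in some $\mathcal S$.

\begin{thm}\label{big}
Let $I_1,\dots,I_r$ be polynomial ideals. The $C^*$-algebra $\mathcal T$ generated by $P_{I_1},\dots,P_{I_r}$ and all $T_\phi$, $\phi\in\mathcal S$, is type I.
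\end{thm}

The proof also gives a symbol calculus. Rescaling the symbols and the ideals by automorphisms of $\D^d$ and passing to limits produces a compact space $\partial X$, defined in Section 2. Each $x\in\partial X$ carries limit symbols $\phi_x$ and limit ideals $I_{k,x}$.

\begin{thm}\label{fred}
For each $x\in\partial X$ there is a representation $A\mapsto A^x$ of $\mathcal T$ on $H^2(\D^d)$ sending $T_\phi$ to $T_{\phi_x}$ and $P_{I_k}$ to $P_{I_{k,x}}$. For $A\in\mathcal T$,
$$\|A\|_e=\sup_{x\in\partial X}\|A^x\|,$$
and $A$ is Fredholm if and only if every $A^x$, $x\in\partial X$, is invertible.
\end{thm}

For Toeplitz operators over the bidisc, Fredholm criteria were given by Douglas and Howe \cite{DH} for continuous symbols. Duduchava \cite{Du} and B\"ottcher \cite{Bo} developed the theory for jumps along lines parallel to the axes. Theorem \ref{fred} allows jumps along arbitrary algebraic hypersurfaces, in all dimensions. It is not a scalar symbol formula, since some $A^x$ may still be operators in $d$ variables.

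Our method is to embed $\mathcal T$ in the crossed product of a compact space by a power of the $ax+b$ group. This follows the groupoid approach of Muhly and Renault \cite{MR} and the method of limit operators \cite{RRS}. The main difficulty is to place $P_I$ in the crossed product. For this we construct a reproducing formula with values in $I$, whose coefficients depend smoothly on a point of the Hilbert scheme. It combines Beilinson's resolution of the diagonal \cite{Be}, Douady's privileged polydiscs \cite{Do}, and the weighted integral formulas of Berndtsson and Andersson \cite{BA,An}. The formula defines a paraproduct, which is bounded on the Hardy space because algebraic curves of bounded degree have bounded length.

Section 2 constructs the space of limits, and Section 3 the type I algebra. Section 4 contains the reproducing formula. The theorems are proved in Section 5, and Section 6 gives examples.

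\section{Limits of symbols and ideals}

Let $\HH$ be the upper half-plane and $\R_+=(0,\infty)$. Substituting $z_j=(\zeta_j-i)/(\zeta_j+i)$ and multiplying by a constant times $\prod_j(\zeta_j+i)^{-1}$ identifies $H^2(\D^d)$ with $H^2=H^2(\HH^d)$. This is the space of functions in $L^2(\R^d)$ with spectrum in $\R_+^d$. Toeplitz operators correspond to Toeplitz operators, and we work on $H^2$ from now on.

For $a=u+iy\in\HH^d$ put $g_a(\zeta)=u+y\zeta$, with coordinatewise multiplication. These maps form a group $G$ with left Haar measure $dg=du\,dy/|y|^2$, where $|y|=y_1\cdots y_d$. We write $\ii=(i,\dots,i)$, so that $g_a(\ii)=a$.

Include the maps $(\operatorname{Re}z_j,\operatorname{Im}z_j)$ among the $p^l$, so that the argument $z$ can be dropped from (\ref{symbol}). After multiplication by a power of $\prod_j(1+\zeta_j^2)$, each $p^l$ is a tuple of real polynomials in $\zeta$. Only its ray matters. So we regard it as a point of the unit sphere in a finite dimensional space, on which $G$ acts by composition and normalization.

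Next let $I$ be an ideal and $Y=(\mathbb P^1)^d$. Let $\mathcal I$ be the ideal sheaf of the scheme-theoretic closure in $Y$ of the subscheme defined by $I$. The ideal sheaves $\mathcal J$ with the same Hilbert polynomial as $\mathcal I$ form a projective scheme \cite{Gr}, on which $G$ acts.

For an integer $m$ and $S\subset\{1,\dots,d\}$, let $L_S$ be the line bundle on $Y$ of degree $m-1$ in the factors $j\in S$ and degree $m$ in the others. Its sections form the space $\mathcal P_S$ of polynomials in $\zeta$ with these degree bounds. By Serre vanishing for the universal family and base change, we can fix $m$ so that the following holds for all $\mathcal J$ and $S$. The sheaf $\mathcal J\otimes L_S$ has no higher cohomology, and
$$V_S=H^0(Y,\mathcal J\otimes L_S)\subset\mathcal P_S$$
has constant dimension and depends continuously on $\mathcal J$. Put $V=V_\emptyset$.

For $p\ge0$, let $E^p$ be the sheaf on $\mathbb C^d$ of forms
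$$s=\sum_{|S|=p}s_S(w,\zeta)\,dw_S,\qquad s_S\text{ holomorphic in }w,\quad s_S(w,\cdot)\in V_S,$$
and let $E^{-1}=\mathcal O$. For $p\ge1$, let $\delta:E^p\to E^{p-1}$ be contraction with the vector field $2\pi i\sum_j(w_j-\zeta_j)\partial/\partial w_j$. On $E^0$ put $(\delta s)(w)=s(w,w)$.

\begin{lem}\label{res}
The space $V$ generates $\mathcal J\otimes L_\emptyset$, and $0\to E^d\to\dots\to E^0\to\mathcal O$ is a free resolution of $\mathcal O/\mathcal J$ on $\mathbb C^d$.
\end{lem}

\begin{proof}
The Koszul complex of the sections $w_j-\zeta_j$ resolves the diagonal in $Y\times Y$. Its terms and the diagonal are flat over the $\zeta$-factor. Hence it stays exact after tensoring with the pull-back of $\mathcal J\otimes L_\emptyset$ from that factor. By the choice of $m$, all terms are then acyclic for the projection to the $w$-factor. So the direct image is exact. It is a resolution of $\mathcal J\otimes L_\emptyset$ which on $\mathbb C^d$ is the stated one.
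\end{proof}

Let $J\subset\mathbb C[z]$ be the ideal of $\mathcal J$ in the $z$-chart. By Lemma \ref{res}, it is generated by the functions $q/\prod_j(\zeta_j+i)^m$, $q\in V$. Hence $[J]$ is the closed span of the functions
\begin{equation}\label{gen}
f=qf_0,\qquad q\in V,\quad f_0\cdot\textstyle\prod_j(\zeta_j+i)^m\in H^2 .
\end{equation}

Choose one $m$ for all of $I_1,\dots,I_r$. The rays of the $p^l$ and the spaces $V_S$ of these ideals define a point $x_0$ in a product of spheres and Grassmannians. The group $G$ acts on this manifold from the right by composition, $x\mapsto x\circ g$, and the action is smooth and semialgebraic. Set
$$X=\overline{x_0\circ G},\qquad \partial X=X\setminus(x_0\circ G).$$
The spherical coordinates of $x\in X$ define symbols $\phi_x$ through (\ref{symbol}). Since Hilbert schemes are compact, the Grassmannian coordinates of $x$ are the spaces $V_S$ of ideal sheaves to which Lemma \ref{res} applies. The corresponding ideals of $\mathbb C[z]$ are denoted by $I_{k,x}$.

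\begin{defi}
A bounded Borel function $c$ on $X$ is \emph{admissible} if the functions
$$c^x(u)=c(x\circ g_{u+\ii}),\qquad u\in\R^d,$$
depend continuously on $x\in X$ in $L^1_{\rm loc}$, and have uniformly bounded variation along almost every line parallel to a coordinate axis. We write $\|c\|_*$ for $\sup|c|$ plus the best bound for these variations.
\end{defi}

\begin{lem}\label{adm}
{\rm(1)} A smooth function $c$ of the Grassmannian coordinates is admissible, and $\|c\|_*\le C\|c\|_{C^1}$.

{\rm(2)} If $F$ in {\rm(\ref{symbol})} is Lipschitz, there is an admissible $c$ with $c(x\circ g_{u+iy})=\phi_x(u)$ for all $x,y$ and almost all $u$.
\end{lem}

\begin{proof}
(1) Identify a subspace with its orthogonal projection. The projection onto $V_S\circ g_{u+\ii}$ has matrix entries that are bounded by $1$ and are rational in $u_j$ of bounded degree. So these entries have uniformly bounded variation in $u_j$.

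(2) Let $c(x)$ be the value of $F$ at the vectors $p^l(0)/|p^l(0)|$ of $x$, and let $c(x)=0$ if some $p^l(0)=0$. On almost every line parallel to an axis, each component of $p^l/|p^l|$ is monotone on a bounded number of intervals. This bounds the variation. If $x_k\to x$, then $\phi_{x_k}\to\phi_x$ off the zero sets of the $p^l$, which have measure zero.
\end{proof}

\section{A type I algebra of operator families}

Let $\mathfrak B=C(X)\rtimes G$. We use standard facts on crossed products from \cite{Wi}.

\begin{prop}\label{typeI}
The orbits in $X$ are locally closed, and $\mathfrak B$ is type I.
\end{prop}

\begin{proof}
An orbit is semialgebraic, so it has an interior point relative to its closure. By homogeneity it is open in its closure.

A stabilizer $H$ is semialgebraic, so it has finitely many components. The exponential map of $G$ is bijective, and the identity component of $H$ is the exponential of a subalgebra. Each element of $H$ has a power in this component, and hence lies in it. So $H$ is a connected exponential solvable group, and it is type I by Takenouchi's theorem \cite{Ta}.

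Gootman's theorem \cite{Go} says that a second countable transformation group with $T_0$ orbit space and type I stabilizers has a type I crossed product. This applies here.
\end{proof}

For $x\in X$, the regular representation $\sigma_x$ of $\mathfrak B$ on $L^2(G)$ is given by
$$(\sigma_x(c)\xi)(g)=c(x\circ g)\xi(g),\qquad(\sigma_x(h)\xi)(g)=\Delta_G(h)^{1/2}\xi(gh).$$
Since $G$ is amenable, $\|b\|=\sup_x\|\sigma_x(b)\|$ for $b\in\mathfrak B$.

Write $\mu(yD)$ for the Fourier multiplier with symbol $t\mapsto\mu(y_1t_1,\dots,y_dt_d)$, and put $\pi(g_{u+iy})f=|y|^{-1/2}f\circ g_{u+iy}^{-1}$. For $\eta$ with $\hat\eta\in C_c^\infty(\R_+^d)$, the wavelet transform $W_\eta:H^2\to L^2(G)$ is
$$(W_\eta f)(g_{u+iy})=\langle f,\pi(g_{u+iy})\eta\rangle=|y|^{1/2}\big(\overline{\hat\eta}(yD)f\big)(u).$$
Fix $\eta_0$ with $\int|\hat\eta_0(t)|^2dt/|t|=1$. By Plancherel's theorem, $W=W_{\eta_0}$ is an isometry. Moreover,
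$$(WW_\eta^*\xi)(g)=\int_G\xi(gh)\langle\pi(h)\eta,\eta_0\rangle\,dh .$$
The matrix coefficient here is compactly supported in $y$ and rapidly decreasing in $u$. Hence there is $e_\eta\in C^*(G)\subset\mathfrak B$ with $\sigma_x(e_\eta)=WW_\eta^*$ for all $x$. In particular, $e=e_{\eta_0}$ is a projection.

\begin{defi}
A family $(A^x)_{x\in X}$ of operators on $H^2$ is \emph{tame} if there is $b\in\mathfrak B$ with $WA^xW^*=\sigma_x(b)$ for all $x\in X$.
\end{defi}

Under the supremum norm, the tame families form a unital $C^*$-algebra $\mathfrak A$ isomorphic to $e\mathfrak Be$. Thus $\mathfrak A$ is type I. For $c\in C(X)$, the family
\begin{equation}\label{elem}
W_\eta^*\sigma_x(c)W_{\eta'}=\int_{\R_+^d}\hat\eta(yD)\,c^x_y\,\overline{\hat\eta'}(yD)\,\frac{dy}{|y|}
\end{equation}
is tame, with $b=e_\eta ce_{\eta'}^*$. Here and below $c^x_y$ is multiplication by the function
$$c^x_y(u)=c(x\circ g_{u+iy})=c^{x\circ g_{iy}}(u/y).$$

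To treat more singular integrals, we need an elementary estimate. For $\alpha\in\mathbb Z^d$, let $Q_\alpha=\prod_j[2^{\alpha_j-1},2^{\alpha_j+1}]$.

\begin{lem}\label{bv}
If $c$ is admissible, then for all $x,y,\alpha,\beta$,
$$\|1_{Q_\alpha}(yD)\,c^x_y\,1_{Q_\beta}(yD)\|\le C\|c\|_*\,2^{-\|\alpha-\beta\|_\infty/2}.$$
\end{lem}

\begin{proof}
By scaling we may take $y=(1,\dots,1)$. Choose $j$ for which $|\alpha_j-\beta_j|$ is largest, drop the frequency cutoffs in the other variables, and freeze those variables. This reduces the claim to $d=1$. By taking adjoints, we may also assume $\alpha\ge\beta$.

Let $f$ have spectrum in $Q_\beta$, and let $\tau$ be translation by $2^{-\alpha}$. The symbol of $\tau-1$ is bounded below on $Q_\alpha$, so
$$\|1_{Q_\alpha}(D)(c^xf)\|_2\le C\|c^x\|_\infty\|\tau f-f\|_2+C\|\tau c^x-c^x\|_2\|f\|_\infty .$$
Now $\|\tau f-f\|_2\le C2^{\beta-\alpha}\|f\|_2$ and $\|f\|_\infty\le C2^{\beta/2}\|f\|_2$. The bound on the variation gives $\|\tau c^x-c^x\|_2\le C2^{-\alpha/2}\|c\|_*$.
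\end{proof}

\begin{prop}\label{para}
Let $c$ be admissible. Let $\mu,\nu$ be smooth on $\R_+^d$ and zero elsewhere, with
$$|\mu(t)|\le\textstyle\prod_j\min(t_j,1/t_j),\qquad|\nu(t)|\le1 .$$
Put $A^x_y=\mu(yD)\,c^x_y\,\nu(yD)$. Then
\begin{equation}\label{abs}
\int_{\R_+^d}|\langle A^x_yf,f'\rangle|\,\frac{dy}{|y|}\le C\|c\|_*\|f\|\|f'\|\qquad(f,f'\in H^2),
\end{equation}
and the weak integrals $A^x=\int A^x_y\,dy/|y|$ form a tame family.
\end{prop}

\begin{proof}
Take a smooth partition of unity $\sum_\alpha\rho_\alpha=1$ on $\R_+^d$ with $0\le\rho_\alpha\le1_{Q_\alpha}$. Define $A^x_{y,\alpha\beta}$ by replacing $\mu,\nu$ with $\mu\rho_\alpha,\nu\rho_\beta$. By Lemma \ref{bv},
$$|\langle A^x_{y,\alpha\beta}f,f'\rangle|\le C\|c\|_*\,2^{-\|\alpha\|_1-\|\alpha-\beta\|_\infty/2}\,\|1_{Q_\beta}(yD)f\|\,\|1_{Q_\alpha}(yD)f'\| .$$
We have $\int\|1_{Q_\beta}(yD)f\|^2dy/|y|=(\log4)^d\|f\|^2$, and the powers of $2$ are summable over $\alpha,\beta$. This proves (\ref{abs}). It also shows that $A^x$ is the sum of the operators $A^x_{\alpha\beta}=\int A^x_{y,\alpha\beta}\,dy/|y|$, in norm and uniformly in $x$.

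It remains to show that each $A_{\alpha\beta}$ is tame. Choose a Schwartz function $\theta$ with $\hat\theta=1$ near $Q_\alpha-Q_\beta$, and put $\tilde c(x)=(c^x*\theta)(0)$. Then $\tilde c\in C(X)$ and $\tilde c^{\,x}=c^x*\theta$. Because of the frequency cutoffs, replacing $c$ by $\tilde c$ does not change $A^x_{\alpha\beta}$. So this family has the form (\ref{elem}).
\end{proof}

\section{A reproducing formula with values in the ideal}

In this section $I$ is one of the ideals $I_k$, and $I_x,V_S(x),V(x)$ are the objects attached to $x\in X$. A \emph{smooth map} means a smooth map on the product of the Grassmannians belonging to $I$.

Let $\Omega_\rho$ be the polydisc with center $\ii$ and radius $\rho$. For $p\ge0$, let $B^p_\rho$ be the space of bounded holomorphic forms $\sum_{|S|=p}s_S\,dw_S$ on $\Omega_\rho$ with $s_S(w,\cdot)\in\mathcal P_S$. Let $\Pi(x)$ be the operator on $B_\rho^p$ that projects each coefficient orthogonally onto $V_S(x)$. Put $B_\rho^{-1}=H^\infty(\Omega_\rho)$, with $\Pi(x)=1$ there.

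We need the following theorem of Douady \cite[\S7]{Do}. Suppose a coherent analytic sheaf has a finite free resolution near a point. Then the point has arbitrarily small compact polycylinder neighborhoods $K$ with the following property. On sections continuous on $K$ and holomorphic inside, the resolution is exact in positive degrees, and its differentials have closed complemented kernels and images.

\begin{lem}\label{local}
For $0<\rho<1$, there are $\rho'\in(0,\rho)$ and smooth maps $x\mapsto h(x)$ into the bounded operators $B_\rho^{p-1}\to B_{\rho'}^p$, $0\le p\le d$, with the following property. For $x\in X$ we have $h(x)=\Pi(x)h(x)$, and $\delta h(x)s=s$ on $\Omega_{\rho'}$ in each of the two cases:

{\rm(a)} $p\ge1$, $s=\Pi(x)s$ and $\delta s=0$;\qquad{\rm(b)} $p=0$ and $s\in\delta\Pi(x)B_\rho^0$.
\end{lem}

\begin{proof}
Fix $x_1\in X$, and apply Douady's theorem to the resolution in Lemma \ref{res}, with $K\subset\Omega_\rho$. We obtain bounded operators $k$ on sections over $K$, raising the degree by one, such that $\delta k+k\delta=1$ on the sections of $E^p(x_1)$ for $p\ge0$. Put
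$$k_x=\Pi(x)\,k\,\Pi(x_1)\Pi(x),\qquad C_x=\Pi(x)(\delta k_x+k_x\delta)\Pi(x)+1-\Pi(x),$$
where $C_x$ acts in degrees $p\ge0$. These operators are smooth in $x$, and $C_{x_1}=1$. So $h(x)=C_x^{-1}k_x$ is defined and smooth near $x_1$.

Let $x\in X$ be near $x_1$. Then $\delta$ preserves the sections of $E^\bullet(x)$. On these sections $C_x=\delta k_x+k_x\delta$, which commutes with $\delta$ between nonnegative degrees. In case (a), $C_xs=\delta k_xs$, so $s=\delta h(x)s$. In case (b), write $s=\delta s'$ with $s'=\Pi(x)s'$. Then $h(x)s=s'-\delta h(x)s'$, so again $\delta h(x)s=s$.

Finally, cover $X$ by finitely many such neighborhoods. Choose $\Omega_{\rho'}$ inside all the corresponding sets $K$, and glue the maps $h$ by a partition of unity.
\end{proof}

Put $\psi(\zeta)=\prod_j(\zeta_j+i)^{-m-3}$. The next result is the key to our theorems.

\begin{prop}\label{repro}
There is a smooth map $x\mapsto\lambda(x)$ into the bounded operators $H^\infty(\Omega_{1/2})\to\mathcal P_\emptyset$ with the following properties for $x\in X$. The range of $\lambda(x)$ lies in $V(x)$. The integral
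\begin{equation}\label{Lambda}
(\Lambda^xf)(\zeta)=\int_G\big[\psi\cdot\lambda(x\circ g)(f\circ g)\big](g^{-1}\zeta)\,dg
\end{equation}
converges absolutely for $f\in H^2$ and $\zeta\in\HH^d$. Finally, $\Lambda^xf=f$ for every $f$ of the form {\rm(\ref{gen})} with $q\in V(x)$.
\end{prop}

\begin{proof}
{\bf Step 1.} We construct local solutions. For $a=u+iy$, let $(g_a)_*$ be the push-forward of forms under $g_a$, acting on both $w$ and $\zeta$:
$$(g_a)_*(s\,dw_S)=s(g_a^{-1}w,g_a^{-1}\zeta)\,y_S^{-1}dw_S,\qquad y_S=\textstyle\prod_{j\in S}y_j .$$
It commutes with $\delta$ and carries $E^p(x\circ g_a)$ to $E^p(x)$. Put
$$h_a=(g_a)_*\,h(x\circ g_a)\,(g_a)_*^{-1},$$
and let $\delta$ and $h_a$ anticommute with the differentials $d\bar a_j$. For $f\in H^2$, define
$$s_0(a)=h_af,\qquad s_p(a)=h_a\bar\partial_as_{p-1}(a)\quad(1\le p\le d).$$
Here Lemma \ref{local} is used first with $\rho=1/4$, and then with successively smaller radii. The form $s_p$ has degree $p$ in $d\bar a$ and degree $p$ in $dw$. Its coefficients are smooth in $a$, holomorphic in $w$ near $a$, and take values in the fixed spaces $V_S(x)$.

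We claim that the coefficient of $d\bar a_T$ in $s_p(a)$ has the form
\begin{equation}\label{regular}
y_T^{-1}\,(g_a)_*\,\ell(x\circ g_a)(f\circ g_a).
\end{equation}
Here $\ell$ is a smooth map, independent of $x$ and $f$, into the bounded operators $H^\infty(\Omega_\rho)\to B^p_{\rho'}$, for some $\rho<1/2$ and $\rho'>0$.

This is clear for $s_0$, and the form (\ref{regular}) is preserved by $h_a$. To see that it is preserved by $\bar\partial_a$, note that $y_j\partial/\partial\bar a_j$ is a complex left invariant vector field on $G$. On $\ell(x\circ g_a)$ it acts through a smooth vector field on the Grassmannians. On $f\circ g_a$ and on $(g_a)_*$ it acts through fixed first order differential operators. These are bounded after a slight increase of $\rho$ and a slight decrease of $\rho'$. The claim follows by induction.

\medskip
{\bf Step 2.} Let $f$ be as in (\ref{gen}) with $q\in V(x)$. By Lemma \ref{local}(b), $\delta s_0(a)=f$ for all $a$. Hence $\delta\bar\partial_as_0=0$. Lemma \ref{local}(a) and induction now give
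$$\delta s_p=\bar\partial_as_{p-1}\qquad(1\le p\le d).$$
Let $U$ be the form on $\HH^d$ obtained from $\sum_ps_p$ by setting $a=w$. Fix $\zeta\in\HH^d$. Let $\delta_\zeta$ be contraction with $2\pi i\sum_j(w_j-\zeta_j)\partial/\partial w_j$, and put $\nabla=\delta_\zeta-\bar\partial$. Since the $s_p$ are holomorphic in $w$, we get $\nabla U=0$. Moreover, the $(0,0)$-component of $U$ equals $f(\zeta)$ at $w=\zeta$.

We use Andersson's formula \cite{An}: if $\omega=\omega_{0,0}+\dots+\omega_{d,d}$ is smooth and compactly supported, and $\nabla\omega=0$, then $\int\omega_{d,d}=\omega_{0,0}(\zeta)$. Indeed, the full Bochner--Martinelli form $v$ satisfies $\nabla v=1-[\zeta]$, and one applies Stokes' theorem to $v\wedge\omega$.

Put $N=m+2$, write $w=u+iy$ and $\xi=g_w^{-1}\zeta$, and define
$$\chi_j=\Big(\frac{w_j-\bar w_j}{\zeta_j-\bar w_j}\Big)^N=\Big(\frac{2i}{\xi_j+i}\Big)^N,\qquad\gamma_j=\chi_j+\frac{dw_j\wedge\bar\partial\chi_j}{2\pi i(w_j-\zeta_j)} .$$
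Then $\nabla\gamma_j=0$, and $\chi_j=1$ at $w_j=\zeta_j$. A direct calculation gives
$$\gamma_j=\chi_j-\frac{N(2i)^{N-1}}{\pi(\xi_j+i)^{N+1}}\,\frac{du_j\wedge dy_j}{y_j^2}.$$
Only the terms $dw_S\wedge d\bar w_S$ of $U$ contribute to the top degree part of $U\wedge\gamma_1\wedge\dots\wedge\gamma_d$. By (\ref{regular}), their coefficients are $y_S^{-2}q_S(\xi)$, where
$$q_S=\lambda_S(x\circ g_w)(f\circ g_w)\in V_S(x\circ g_w)$$
and $\lambda_S$ is a smooth map. So the top degree part is the integrand of (\ref{Lambda}), with
$$\lambda=\sum_SC_S\prod_{j\in S}(\xi_j+i)\,\lambda_S$$
for suitable constants $C_S$. The range of $\lambda(x)$ lies in $V(x)$, because multiplication by $\xi_j+i$ maps $V_S$ into $V_{S\setminus\{j\}}$.

\medskip
{\bf Step 3.} For any $f\in H^2$ we have $\sup_{\Omega_{1/2}}|f\circ g_w|\le C|y|^{-1/2}\|f\|$. Hence the integrand of (\ref{Lambda}) is dominated by
$$C\|f\|\prod_j\frac{y_j^{-1/2}}{|\zeta_j-\bar w_j|^2}\,du\,dy,$$
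which is integrable.

To apply Andersson's formula, replace $\chi_j$ by $\chi_j\theta_j$ in the definition of $\gamma_j$. Here $\theta_j$ is a compactly supported cutoff, equal to $1$ on the hyperbolic disc of radius $R\geq1$ about $\zeta_j$, with $|\bar\partial\theta_j|\le C/y_j$. On the support of $\bar\partial\theta_j$ we have $y_j\le C|w_j-\zeta_j|$. So the new terms obey the same bound as above, and they tend to zero pointwise as $R\to\infty$. For $f$ as in Step 2, dominated convergence gives $(\Lambda^xf)(\zeta)=f(\zeta)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{prop}\label{tame}
The families $(T_{\phi_x})_{x\in X}$, $\phi\in\mathcal S$, and $(P_{I_{k,x}})_{x\in X}$ are tame.
\end{prop}

\begin{proof}
By uniform approximation, we may assume that $F$ in (\ref{symbol}) is Lipschitz. Take $c$ from Lemma \ref{adm}(2), $\mu=|\hat\eta_0|^2$, and $\nu=1$ on $\R^d_+$. Since $\int\mu(yD)\,dy/|y|$ is the projection of $L^2(\R^d)$ onto $H^2$, the operator $A^x$ of Proposition \ref{para} equals $T_{\phi_x}$.

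Now let $I=I_k$. For $\kappa\in\{3,\dots,m+3\}^d$ put $\psi_\kappa=\prod_j(\zeta_j+i)^{-\kappa_j}$. These functions form a basis of $\psi\mathcal P_\emptyset$. The Fourier transform $\hat\psi_\kappa$ is a multiple of $\prod_jt_j^{\kappa_j-1}e^{-t_j}$ on $\R_+^d$, and is zero elsewhere. For multi-indices $n\ge0$, write
$$\psi\cdot\lambda(x)\big((w-\ii)^n\big)=\sum_\kappa c_{\kappa n}(x)\psi_\kappa .$$
By Lemma \ref{adm}(1), $\|c_{\kappa n}\|_*\le C2^{-\|n\|_1}$.

The $n$-th Taylor coefficient of $f\circ g_{u+iy}$ at $\ii$ is $(\nu_n(yD)f)(u)$, where
$$\nu_n(t)=\prod_j\frac{(it_j)^{n_j}e^{-t_j}}{n_j!},\qquad|\nu_n|\le1\ \text{ on }\R_+^d .$$
So (\ref{Lambda}) can be written as
$$\Lambda^x=\int_{\R_+^d}\Lambda^x_y\,\frac{dy}{|y|},\qquad\Lambda^x_y=\sum_{\kappa,n}\hat\psi_\kappa(yD)\,(c_{\kappa n})^x_y\,\nu_n(yD).$$
By Proposition \ref{para}, this integral converges in the weak operator topology, and $(\Lambda^x)$ is tame.

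For fixed $g=g_a$, the integrand of (\ref{Lambda}) equals $q\prod_j(\zeta_j-\bar a_j)^{-m-3}$ with $q\in V(x)$. By (\ref{gen}) it lies in $[I_x]$. For fixed $y$, its coefficients with respect to the functions $\psi_\kappa\circ g_a^{-1}$ are square integrable in $u$. So the integral in $u$, truncated to large balls, converges in $H^2$. Hence $\Lambda^x_yf\in[I_x]$, and therefore $\Lambda^xf\in[I_x]$.

By Proposition \ref{repro}, $\Lambda^x$ is the identity on a dense subspace of $[I_x]$. Thus $\Lambda^x$ is an idempotent with range $[I_x]$. We now use the Kerzman--Stein identity \cite{KS}
$$P_{I_x}\big(1+\Lambda^x-(\Lambda^x)^*\big)=\Lambda^x .$$
The element $\Lambda-\Lambda^*$ of $\mathfrak A$ is skew-adjoint, so $1+\Lambda-\Lambda^*$ is invertible in $\mathfrak A$. It follows that $(P_{I_x})$ is tame.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{big}]
By Proposition \ref{tame}, $\mathcal T$ is contained in the image of $\mathfrak A$ under evaluation at $x_0$. Since $\mathfrak A$ is type I, so is $\mathcal T$. Taking $I_1=I$, we see that $C^*([I])$ and $C^*([I]^\perp)$ are subalgebras of $P_I\mathcal TP_I$ and $(1-P_I)\mathcal T(1-P_I)$, respectively. So they are type I as well.
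\end{proof}

\begin{proof}[Proof of Theorem \ref{fred}]
The representations $\sigma_{x\circ g}$ and $\sigma_x$ are unitarily equivalent, and $\sigma_x$ depends strongly continuously on $x$. So $\sigma_x$ is faithful on $C(\overline{x\circ G})\rtimes G$. In particular, $\sigma_{x_0}$ is faithful on $\mathfrak B$. Hence each $A\in\mathcal T$ extends to a unique tame family $(A^x)$. This defines the representations in the theorem.

The point $x_0\circ g$ determines the functions $z_j\circ g$, and hence $g$. So the orbit $O=x_0\circ G$ is free. By Proposition \ref{typeI}, it is open in $X$ and homeomorphic to $G$. Therefore $\sigma_{x_0}$ maps the ideal $C_0(O)\rtimes G$ onto the compact operators on $L^2(G)$. It follows that the unital corner
$$\mathfrak Q=e\big(C(\partial X)\rtimes G\big)e$$
embeds unitally in the Calkin algebra of $H^2$. The representations $\sigma_x$, $x\in\partial X$, are jointly faithful on $C(\partial X)\rtimes G$. This gives the formula for $\|A\|_e$.

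If $A$ is Fredholm, then its class in $\mathfrak Q$ is invertible, and so is every $A^x$ with $x\in\partial X$. Conversely, suppose that the class is not invertible. Then its image under some irreducible representation of $\mathfrak Q$ is not invertible. This representation is the compression of an irreducible representation of $C(\partial X)\rtimes G$. By second countability, the latter factors through $C(\overline{x\circ G})\rtimes G$ for some $x\in\partial X$. Since $\sigma_x$ is faithful on that algebra, $A^x$ is not invertible.
\end{proof}

\section{Examples}

The first example shows that slices do not account for all limit ideals.

\begin{exam}
Let $I\subset\mathbb C[z_1,\dots,z_4]$ be generated by $p=(1+z_3)z_1-(1+z_4)z_2$. The slice of $p$ at $z_3=z_4=-1$ is zero. Replace $\zeta_3,\zeta_4$ by $\varepsilon\zeta_3,\varepsilon\zeta_4$, and let $\varepsilon\to0$. Then $T_{z_3}$ and $T_{z_4}$ tend to the scalar $-1$, while the limit ideal is defined by
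$$\zeta_3(\zeta_1-i)(\zeta_2+i)-\zeta_4(\zeta_2-i)(\zeta_1+i).$$
In the resulting representation of $C^*([I])$, two generators are scalars, but the module still depends on all four variables.
\end{exam}

The second example has a jump that is not parallel to an axis.

\begin{exam}
Let $d=2$ and $\phi=F\big(\sgn\operatorname{Im}z_1,\sgn\operatorname{Im}z_2,\sgn\operatorname{Im}z_1\bar z_2\big)$. Replacing $\zeta$ by $\varepsilon\zeta$ and letting $\varepsilon\to0$ gives the limit symbol
$$\phi_x=F\big(-\sgn\zeta_1,\,-\sgn\zeta_2,\,\sgn(\zeta_1-\zeta_2)\big),$$
which is constant on six sectors of $\R^2$. By Theorem \ref{fred}, $T_\phi$ can be Fredholm only if the two-variable operator $T_{\phi_x}$ is invertible.
\end{exam}

The last example is a classical one, in the spirit of Douglas \cite{Dg}. It shows that Theorem \ref{big} needs an algebraic hypothesis on the symbols, even for inner functions of one variable.

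\begin{exam}
Let $d=1$, and let $0<\alpha<1$ be irrational. The Toeplitz operator with symbol $e^{is\zeta}$ is the translation $\tau_s$ on $L^2(\R_+)$. The algebra $C^*(\tau_1,\tau_\alpha)$ contains $\tau_{1-\alpha}=\tau_\alpha^*\tau_1$. It also contains the projections $E$ onto $L^2[0,1]$ and $E'$ onto $L^2[0,\alpha]$. The operator $E(\tau_\alpha+\tau_{1-\alpha}^*)E$ is the rotation of $[0,1]$ by $\alpha$. Together with $E'$, it generates the crossed product of a Sturmian system. This algebra is simple, unital and infinite dimensional. Hence $C^*(\tau_1,\tau_\alpha)$ is not type I.
\end{exam}

\begin{thebibliography}{99}\small
\bibitem{An} M. Andersson, Integral representation with weights I, Math. Ann. 326 (2003), 1--18.
\bibitem{Be} A. Beilinson, Coherent sheaves on $\mathbb P^n$ and problems of linear algebra, Funct. Anal. Appl. 12 (1978), 214--216.
\bibitem{BCL} C. Berger, L. Coburn and A. Lebow, Representation and index theory for $C^*$-algebras generated by commuting isometries, J. Funct. Anal. 27 (1978), 51--99.
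\bibitem{BA} B. Berndtsson and M. Andersson, Henkin--Ramirez formulas with weight factors, Ann. Inst. Fourier 32 (1982), 91--110.
\bibitem{Bo} A. B\"ottcher, Fredholmness and finite section method for Toeplitz operators in $l^p(\mathbb Z_+\times\mathbb Z_+)$ with piecewise continuous symbols I, Z. Anal. Anwendungen 3 (1984), 97--110.
\bibitem{CMY} R. Curto, P. Muhly and K. Yan, The $C^*$-algebra of an homogeneous ideal in two variables is type I, in: Current Topics in Operator Algebras (Nara, 1990), World Scientific, 1991, 130--136.
\bibitem{Do} A. Douady, Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e, Ann. Inst. Fourier 16 (1966), 1--95.
\bibitem{Dg} R. Douglas, On the $C^*$-algebra of a one-parameter semigroup of isometries, Acta Math. 128 (1972), 143--151.
\bibitem{DH} R. Douglas and R. Howe, On the $C^*$-algebra of Toeplitz operators on the quarter-plane, Trans. Amer. Math. Soc. 158 (1971), 203--217.
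\bibitem{Du} R. Duduchava, On bisingular integral operators with discontinuous coefficients, Math. USSR-Sb. 30 (1976), 515--537.
\bibitem{Go} E. Gootman, The type of some $C^*$- and $W^*$-algebras associated with transformation groups, Pacific J. Math. 48 (1973), 93--106.
\bibitem{Gr} A. Grothendieck, Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert, S\'eminaire Bourbaki, Exp. 221, 1961.
\bibitem{KS} N. Kerzman and E. Stein, The Szeg\H{o} kernel in terms of Cauchy--Fantappi\`e kernels, Duke Math. J. 45 (1978), 197--224.
\bibitem{LYZ} S. Luo, R. Yang and C. Zu, Hilbert--Schmidt submodules of the Hardy space over the bidisk: an approach via operator model theory, arXiv:2612.24670.
\bibitem{MR} P. Muhly and J. Renault, $C^*$-algebras of multivariable Wiener--Hopf operators, Trans. Amer. Math. Soc. 274 (1982), 1--44.
\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, Limit Operators and Their Applications in Operator Theory, Birkh\"auser, 2004.
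\bibitem{Ta} O. Takenouchi, Sur la facteur-repr\'esentation d'un groupe de Lie r\'esoluble de type (E), Math. J. Okayama Univ. 7 (1957), 151--161.
\bibitem{Wi} D. Williams, Crossed Products of $C^*$-Algebras, Amer. Math. Soc., 2007.
\bibitem{Ya} R. Yang, The Berger--Shaw theorem in the Hardy module over the bidisk, J. Operator Theory 42 (1999), 379--404.
\end{thebibliography}

\end{document}
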